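# The geography of bridge index and superbridge index

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all pairs $(b,s)$ that occur as the bridge index and superbridge index of a knot, and which of them occur infinitely often. In particular, we prove the 1999 conjecture of Jeon and Jin that every odd integer $n\ge5$ is the superbridge index of infinitely many knots. We also show that the inequality $s\le 3b-1$ of Adams et al. is sharp for every $b\ge2$.

## 1. Introduction

Given a closed curve in $\mathbb R^3$, count the local maxima of the height function in each direction. The *bridge index* $b(K)$ is the minimum of this count over all directions and all curves of knot type $K$. Kuiper's *superbridge index* $sb(K)$ is obtained by first maximizing over directions and then minimizing over curves.

### Previous results

Kuiper [K] proved that $sb(K)\ge b(K)+1$ for nontrivial knots. He also showed that the torus knot $T(p,q)$, with $2\le p<q$, has superbridge index $\min(2p,q)$. Furstenberg, Li and Schneider [FLS] proved $sb\le 5b-3$, and Adams et al. [A+] improved this to $sb\le 3b-1$. Jin [Ji] gave upper bounds for connected sums.

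Jeon and Jin [JJ] proved that only finitely many knots have superbridge index 3. Torus knots realize each even value $n\ge4$ infinitely often. Jeon and Jin conjectured that each odd value $n\ge5$ is also realized infinitely often [JJ, Conjecture 1].

The difficulty is the lack of lower bounds. Apart from torus knots, computations have relied on $sb\ge b+1$, and on $sb\ge4$ outside a finite list (see [Sh]). To my knowledge, no knot was known to satisfy $sb>2b$.

### New results

**Theorem A.** *Let $b\ge2$. The set of knots with bridge index $b$ and superbridge index $s$ is*

1. *finite and nonempty if $s=b+1$;*
2. *infinite if $b+2\le s\le 3b-1$;*
3. *empty otherwise.*

*If $\max(5,2b)\le s\le 3b-1$, it contains infinitely many hyperbolic knots.*

Part (3) and the nonemptiness in (1) follow from [K] and [A+]. The finiteness in (1) was known for $b=2$, and (2) was known for $s=2b$. The rest is new.

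Taking $b=\lfloor n/2\rfloor$ proves the Jeon–Jin conjecture, with prime knots.

**Corollary.** *For every $n\ge5$, infinitely many hyperbolic knots have superbridge index $n$.*

Our lower bounds come from a structure theorem. A *$k$-template* is a knot together with finitely many disjoint discs, each meeting the knot transversally in at most $k$ interior points. It *generates* all knots obtained by inserting a pure braid at each disc. A set of knots is *$k$-bounded* if finitely many $k$-templates generate all its members. Thus 1-bounded means finite.

**Theorem B.** *For all $s,k\ge1$, the set of knots with $sb(K)\le s$ and $sb(K)-b(K)\le k$ is $k$-bounded.*

For example, knots with $sb\le4$ are 2-bounded, so their complements are Dehn fillings of finitely many link complements. Their simplicial volumes are therefore bounded [T, §6.5]. Hence *every two-bridge knot of sufficiently large volume has superbridge index exactly 5.*

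### Method

The starting point is an idea of Johnson [Jo]. He studies the linear family spanned by two Morse functions by rotating a projection. Critical points are born in pairs at inflections, and these births account for stabilizations of the Heegaard splitting.

We apply this viewpoint to the linear family spanned by the three coordinate functions on a knot. If $k$ strands remain entangled for long enough, then some member of the family has a cancelling pair of critical points on all $k$ strands at once. Cancelling these pairs gives $sb-b\ge k$. This leads to Theorem B (§2). Recording which side of a surface a piece of the knot lies on is modelled on the spanning arguments of [JT].

In §3 we construct knots with $sb\le b+k$, building on [K], [Ji] and [A+]. In §4 we show that they are not $(k-1)$-bounded. That step uses Gromov–Thurston straightening, together with the idea of Hass, Thompson and Thurston [HTT] of sweeping surfaces of bounded area through a long product region.

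## 2. Proof of Theorem B

Let $sb(K)\le s$ and $sb(K)-b(K)\le k$. A curve realizing $sb(K)$ has an inscribed polygon $P$ of the same knot type [Mi], and inscribing does not increase the number of maxima. So every affine function that is nonconstant on each edge has at most $sb(K)$ maxima on $P$. In particular, a plane missing the vertices meets $P$ in at most $2s$ points.

Choose a height function $z$ taking distinct values at the vertices. It has at most $2s$ local extrema on $P$. Call a closed interval $J$ of positive length *regular* if it contains none of their heights. Then $P\cap z^{-1}(J)$ consists of at most $2s$ monotone *strands*.

A plane is *clear* for $J$ if it misses all these strands. Two strands are in the same *$J$-class* if they lie on the same side of every plane that is clear for $J$. Two facts are immediate:

- Distinct $J$-classes are separated by a plane, so their convex hulls are disjoint.
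- If $J'\subset J$, then every $J'$-class extends to a subset of a $J$-class.

A class is *nonplanar* if its convex hull has nonempty interior.

**Lemma 1.** *Put $H=12s+6$, and let $A$ be a $J$-class. Suppose $J$ contains $H$ disjoint closed intervals $J_i$ such that, for each $i$, the strands of $A$ restrict to a nonplanar $J_i$-class. Then $|A|\le sb(K)-b(K)$.*

*Proof.* For each $i$, choose a ball in the convex hull of $A$ over $J_i$, and give it the uniform probability measure. Divide the $J_i$ into three consecutive groups of $4s+2$, and add the measures within each group.

By the ham sandwich theorem, some plane bisects all three measures. Perturb it so that it misses the vertices and is parallel to no edge, while each side retains mass greater than $2s$ in each group.

This plane is clear for all but at most $2s$ of the $J_i$. When it is clear for $J_i$, all strands of $A$ over $J_i$ lie on one side of it, together with the chosen ball. By the mass condition, both sides occur in this way in each group. So the side changes at least three times. Hence there are heights $z_0<z_1<z_2<z_3$ in $J$, and an affine function $h$ defining the plane, such that on *every* strand of $A$ the signs of $h$ at these heights are
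$$-,\ +,\ -,\ +.$$

Let $C$ be the convex hull of $A$ over $[z_0,z_3]$. It meets $P$ only in these strands. We isotope them inside $C$, fixing their endpoints, until $h$ increases along each.

Let $\ell$ be the segment joining the endpoints of one strand, and let $o$ be the zero of $h$ on $\ell$. Use affine coordinates with origin $o$, vertical axis along $\ell$, and the same horizontal planes as before. For $\epsilon,\delta\in(0,1]$, the map $\Lambda=\operatorname{diag}(\epsilon\delta,\epsilon\delta,\epsilon)$ sends $C$ into itself, by convexity. Replace each strand $\alpha$, running upward from $x$ to $x'$, by
$$[x,\Lambda x]\cup\Lambda\alpha\cup[\Lambda x',x'].$$
Every horizontal section of the new strands is homothetic to a section of the old ones. So decreasing first $\epsilon$ and then $\delta$ from 1 is an isotopy.

For small $\epsilon$, the function $h$ increases along the added segments, because $h(x)<h(o)<h(x')$. For small $\delta$, the edges of $\Lambda\alpha$ are nearly parallel to $\ell$, so $h$ increases along them too.

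On each strand of $A$, the signs of the increments of $h$ originally contained the subsequence $+,-,+$. They are now all $+$. Thus $h$ has lost at least $|A|$ maxima, and $b(K)\le sb(K)-|A|$. ∎

Call a regular interval *bad* if it has a nonplanar class with more than $k$ strands, and *good* otherwise. A regular interval containing a bad interval is bad. Put $T=2sH$.

**Lemma 2.** *No regular interval contains $T^{2s}$ disjoint bad intervals.*

*Proof.* We show by induction that a regular interval $J$ containing $T^j$ disjoint bad intervals has a nonplanar class with at least $k+1+j$ strands. This is clear for $j=0$, and the conclusion is impossible for $j=2s$.

Divide $T^{j+1}$ disjoint bad intervals into $T$ consecutive groups. By induction, we obtain $T$ disjoint subintervals of $J$, each with a nonplanar class of size at least $k+1+j$. There are at most $2s$ strands, so at least $H$ of these classes share a strand. They therefore lie in one $J$-class $A$.

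If $|A|=k+1+j$, these $H$ classes are all restrictions of $A$, and Lemma 1 gives $|A|\le k$, a contradiction. So $|A|\ge k+2+j$. ∎

We can now prove Theorem B. Around the height of each local extremum of $z$, remove a small open interval containing the height of no other vertex. The part of $P$ over these intervals has a number of edges bounded in terms of $s$. The rest of $P$ lies over fewer than $2s$ regular intervals.

At any one regular height, each pair of strands is separated by a vertical plane missing all the strands at that height. By compactness, each of our regular intervals can be divided into short intervals whose classes are single strands. These short intervals are good.

Merge them greedily, from the bottom up, into maximal good intervals. The union of any two consecutive resulting intervals is bad. By Lemma 2, each regular interval has now been divided into at most $3T^{2s}$ good intervals.

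Over a good interval, enclose the classes in disjoint convex neighbourhoods within the slab. A planar class can be isotoped to straight segments. A nonplanar class has at most $k$ strands. Choose a horizontal triangle at middle height in its neighbourhood. Replace each strand by two segments with the same outer endpoints, meeting at a generic point of the triangle. The original class is recovered, up to isotopy, by inserting a pure braid at the triangle.

Thus $K$ is generated by a $k$-template made of a number of segments and triangles bounded in terms of $s$. There are finitely many such templates up to isotopy. Indeed, the positions of the vertices with no four coplanar form a semialgebraic set, which has finitely many components. ∎

## 3. Knots with $sb\le b+k$

For the next two sections, fix $b\ge2$ and $2\le k\le 2b-1$. Put
$$q=\max(0,k-b),\qquad r=\max(0,b-k),\qquad d=k-2q.$$
Then $d\ge1$ and $q+d+r=b$.

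Draw a $k$-braid $\beta$ vertically. At both its top and its bottom, join positions $(1,2),\dots,(2q-1,2q)$ by caps. Close the remaining $d$ positions by parallel *return strands* on the right, as for a closed braid. Call the resulting link $K(\beta)$.

Call $\beta$ *admissible* if:

- $K(\beta)$ is a knot that traverses all its return strands in the same direction;
- $\beta$ acts trivially on Fox 3-colourings of its $k$ endpoints.

The first condition depends only on the permutation of $\beta$, and some permutation satisfies it. For example, join the return strands cyclically, routing one of the connections alternately through all the bottom and top caps. The braids $\sigma_j^{\pm3}$ act trivially on colourings, and their products realize every permutation. So admissible braids exist.

For admissible $\beta$, let $K^+(\beta)$ be the connected sum of $K(\beta)$ with $r$ right-handed trefoils.

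**Proposition 3.** *If $\beta$ is admissible, then $b(K^+(\beta))\ge b$ and $sb(K^+(\beta))\le b+k$.*

*Proof.* The knot $K(\beta)$ has as many 3-colourings as the unlink of $q+d$ components. Each trefoil summand multiplies this number by 3. So $K^+(\beta)$ has $3^b$ colourings. A colouring is determined by its values on the bridges, which proves the first inequality.

For a smooth map $\gamma:S^1\to\mathbb R^3$ and $v\ne0$, let $\nu(\gamma,v)$ count the zeros of $(v\cdot\gamma)'$ with multiplicity. By Rolle's theorem, a zero of multiplicity $m$ splits into at most $m$ zeros under a $C^{m+1}$-small perturbation of $v\cdot\gamma$. By compactness of the sphere of directions, a bound on $\nu(\gamma,v)$ valid for all $v$ persists under $C^\infty$-small perturbations of $\gamma$.

It therefore suffices to find a map $\gamma$ with $\nu(\gamma,v)\le2(b+k)$ for all $v$, which is a $C^\infty$ limit of knots of type $K^+(\beta)$.

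*A model curve.* Start with
$$\eta_0(\theta)=(\sin\theta,\ 2-2\cos\theta,\ 2\sin\theta-\sin2\theta).$$
Then $\nu(\eta_0,v)\le4$ for all $v$, and $\nu(\eta_0,v)=2$ for horizontal $v$. On this curve $y-x^2=(1-\cos\theta)^2$.

Near $\theta=0$, in the parameter $u=\sin\theta$, we have $\eta_0=\tau(u)+O(u^4)$, where $\tau(u)=(u,u^2,u^3)$. Multiply the error term by $\chi(u/\delta)$. Here $\chi:\mathbb R\to[0,1]$ is smooth, vanishes exactly on $[-\frac12,\frac12]$, and equals 1 outside $[-1,1]$.

This change is $O(\delta)$ in $C^3$. Near $u=0$, the zeros of $(v\cdot\eta_0)'$ have multiplicity at most 2, so the Rolle argument applies. For small $\delta$ we obtain a curve $\eta$ with these properties:

- $\nu(\eta,v)\le4$ for all $v$, and $\nu(\eta,v)\le2$ when the direction of $v$ is nearly horizontal.
- $\eta$ contains an arc $I$ of $\tau$. On $I$, each $(v\cdot\eta)'$ has at most two zeros, counted with multiplicity.
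- The $xy$-projection of $\eta$ is a convex curve in $\{y\ge x^2\}$. It meets the parabola exactly along the projection of $I$.

*Case $k>b$.* Here $r=0$. Place $K(\beta)$ in a tubular neighbourhood of $\eta$, with the braid and caps over $I$ and the return strands over the rest of $\eta$. Shrinking the normal discs gives a limit $\gamma=\eta\circ\varphi$, where $\varphi:S^1\to S^1$ has $2q$ nondegenerate critical points.

Counted with multiplicity, a point outside $I$ has $d$ preimages under $\varphi$, and a point of $I$ has at most $d+2q$. The chain rule gives
$$\nu(\gamma,v)\le 2q+4d+2(2q)=2(b+k).$$

*Case $k\le b$.* Here $q=0$. Choose distinct interior points $\tau(u_0),\dots,\tau(u_r)$ of $I$. Let $A_i$ be the affine map with $A_i\tau(u)=\tau(u_i+\epsilon u)$, and put $\lambda_i=A_i\eta$.

The map $A_i$ multiplies $y-x^2$ by $\epsilon^2$. So, for small $\epsilon$, the loops $\lambda_i$ project to disjoint convex curves inside the projection of $\eta$. Each $\lambda_i$ shares the arc $A_i(I)$ with $\eta$, and their projections meet nowhere else.

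For a unit vector $v$, put $a_j=v\cdot\tau^{(j)}(u_i)/j!$. Then
$$v\cdot\lambda_i=\text{const}+(\epsilon a_1,\epsilon^2a_2,\epsilon^3a_3)\cdot\eta.$$
Thus $\nu(\lambda_i,v)\le4$ always, and $\nu(\lambda_i,v)\le2$ unless $|a_1|+|a_2|=O(\epsilon)$. The nonzero polynomial $(v\cdot\tau)'$ has degree at most two, so it cannot have two double zeros. By compactness, for small $\epsilon$ each $v$ has $\nu(\lambda_i,v)>2$ for at most one $i$.

Let $\gamma$ traverse $\eta$ once, making $k-1$ circuits of $\lambda_0$ and one circuit of each other $\lambda_i$ on the way. The loops share arcs with $\eta$, so $\gamma$ is smooth, and
$$\nu(\gamma,v)\le4+2(k-1+r)+2(k-1)=2(b+k).$$

Separate the coincident strands slightly, keeping the strand along $\eta$ outermost. Braid the $k$ strands over $A_0(I)$ by $\beta$, and the two strands over each other $A_i(I)$ by $\sigma_1^3$. This can be done with arbitrarily $C^\infty$-small displacements, and it produces $K^+(\beta)$. ∎

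## 4. These knots are not $(k-1)$-bounded

If $k=2$, let $\mathcal F$ be the set of knots $K^+(\sigma_1^{6j+3})$ with $j\ge0$. If $k\ge3$, let $\mathcal F$ be the set of knots $K^+(\beta)$ with $\beta$ admissible and $K(\beta)$ hyperbolic.

**Proposition 4.** *The set $\mathcal F$ is not $(k-1)$-bounded.*

For $k=2$ this says that $\mathcal F$ is infinite, which is clear. Assume from now on that $k\ge3$, and let $Q$ be a compact disc with $k$ holes.

### 4.1. Surfaces that cross a product twice

**Lemma 5.** *Let $Q\times[0,2]$ be embedded in an oriented 3-manifold $M$, with every boundary curve of $Q$ of infinite order in $\pi_1M$. Let $g:F\to M$ be a map of a compact connected oriented surface. Suppose that*

- *$g(\partial F)$ misses $Q\times[0,2]$, and $g(F)$ misses $Q\times\{0,1,2\}$;*
- *for $x\in Q$, the map $g$ has nonzero algebraic intersection with both $\{x\}\times[0,1]$ and $\{x\}\times[1,2]$.*

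*Then $\chi(F)\le2-2k$.*

*Proof.* Make $g$ transverse to $\partial Q\times[0,2]$. For $i=1,2$, some component $F_i$ of $g^{-1}(Q\times[i-1,i])$ projects to $(Q,\partial Q)$ with nonzero degree. Hence $H_1(F_i;\mathbb R)\to H_1(Q;\mathbb R)=\mathbb R^k$ is onto. Also, some boundary curve of $F_i$ maps with nonzero degree to a boundary curve of $Q$, and so is essential in $M$. Thus neither $F_i$ lies in a disc in $F$.

Suppose a boundary curve of $F_i$ bounds a disc in $F$. Then the interior of this disc misses $F_1\cup F_2$. The curve is null-homotopic in $M$, so it has degree zero in $\partial Q$.

Add all such discs to $F_1$ and $F_2$. The resulting subsurfaces are disjoint and have nonempty boundary. Their first homology still surjects onto $\mathbb R^k$, so each has Euler characteristic at most $1-k$. No complementary component is a disc, and the inequality follows. ∎

### 4.2. Long products with uniform geometry

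**Lemma 6.** *There are an embedding $Q\subset\mathbb R^3$, an open neighbourhood $U$ of $Q$, and a constant $C_0$ with the following property. For every $L\ge2$, there is an admissible $\beta$ such that $M=S^3-K(\beta)$ is hyperbolic and admits embeddings $\iota_1,\dots,\iota_L:U\to M$ satisfying:*

1. *The $\iota_i$ have disjoint images in a compact subset of $M$, and are locally $C_0$-bilipschitz.*
2. *The surfaces $\iota_i(Q)$ are the integer levels of an embedded product $Q\times[1,L]$.*
3. *Every boundary curve of $\iota_i(Q)$ has infinite order in $\pi_1M$.*

We use the following theorem of Adams [A2, Theorem 2.1]. Take a reduced alternating diagram of a prime knot that is not a closed 2-braid. Join distinct pairs of nonadjacent regions by disjoint arcs, each crossing the diagram as few times as possible. Encircle each arc by a circle perpendicular to the projection sphere. Then the resulting link is hyperbolic.

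*Proof of Lemma 6.* An *odd row* is a braid $\prod_{j\text{ odd}}\sigma_j^{e_j}$, and an *even row* is a braid $\prod_{j\text{ even}}\sigma_j^{-e_j}$, with all $e_j\in\{3,6\}$. Choose an admissible $\beta_0$ made of alternately even and odd rows, beginning and ending with an even row. This is possible because such products realize every permutation. Let $W$ be an odd row followed by an even row, with all $e_j=6$.

Consider the alternating diagram of $K(\beta_0W^m)$, for large $m$. Along each interior strand position, the twist regions lie alternately to the left and to the right. No twist region in the first or last row twists the two ends of a cap together. Inspection of the regions now shows that any two share at most one edge. So the diagram is reduced and prime. It is not a standard 2-braid diagram, so by [Me] the knot is prime and is not a closed 2-braid.

*Adding circles.* Choose consecutive levels $0,\dots,L+2$ between copies of $W$, far from both ends of the braid. At level $i$, add nested circles $c_{i,j}$ around the first $j$ strands, for $2\le j\le k-1$. If $d\ge2$, also add one circle $c$ around all $k$ strands. Let $Y$ be the complement of the resulting link.

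We check Adams's hypotheses. Let $R_0$ and $R_k$ be the regions immediately to the left and right of the braid. Their distance in the dual graph is $d$: they are separated by the $d$ return strands, and the winding numbers of the diagram about them differ by $d$.

The region at level $i$ between strands $j$ and $j+1$ has distance
$$\min(j,\ k-j+d)\ge2$$
from $R_0$. Indeed, a shortest path must leave the braid through $R_0$ or $R_k$, since the ends of the braid are far away.

Put all the added circles at slightly different heights. Each lies on its own level sphere, and on that sphere it can be drawn around either of the two complementary sets of strands. Choosing the smaller set gives disjoint minimal arcs, which join distinct pairs of nonadjacent regions. Hence $Y$ is hyperbolic.

*Isometric blocks.* If $d\ge2$, stretch a neighbourhood of $c$ along the side of the cylinder containing the braid, and consider the horizontal discs spanning this cylinder. If $d=1$, consider the whole level spheres instead. In both cases, the circles $c_{i,j}$ cut the surface at level $i$ into $k-1$ thrice-punctured spheres in $Y$.

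Take these surfaces for $1\le i\le L+1$. They are incompressible, because their boundary curves are essential in the cusps. No two are parallel: each piece between consecutive levels has at least four boundary surfaces, and each remaining piece contains a torus cusp. By [A1], they can be isotoped to disjoint totally geodesic surfaces.

The $L$ blocks between consecutive levels are homeomorphic by translation. Apply Mostow–Prasad rigidity to their doubles. It follows that all blocks, for every $L$, are isometric to one fixed manifold, by isometries isotopic to the given homeomorphisms.

In the interior of this fixed block, choose a horizontal copy of $Q$ spanning the $k$ strands, and a relatively compact neighbourhood $U$ of it. On $U$, the hyperbolic metric is bilipschitz to the Euclidean metric of the diagram. Transport $U$ to each block by the isometries.

*Filling.* Perform $1/n$ Dehn filling on every added circle, where $n$ is a large multiple of the order of the finite group through which $k$-braids act on 3-colourings. The fillings insert $n$-th powers of full twists. So the result is $M=S^3-K(\beta)$ with $\beta$ admissible.

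By Thurston's Dehn filling theorem [T, §5.8], for large $n$ the manifold $M$ is hyperbolic, and the inclusion of any prescribed compact part of $Y$ is isotopic to a locally 2-bilipschitz embedding. This gives (1).

The complement of a braid in a cylinder is a product, which gives (2). The boundary curves of $Q$ have linking number $\pm1$ or $\pm d$ with $K(\beta)$, which gives (3). ∎

### 4.3. Proof of Proposition 4

Suppose that finitely many $(k-1)$-templates generate $\mathcal F$.

**Step 1: triangulations.** For each template, triangulate the knot exterior so that the holed discs are subcomplexes. Inserting a pure braid at a disc $D$ amounts to slitting the exterior along $D$ and inserting a stack of *lenses*, one for each letter in a word for the braid. A lens is a ball bounded by two copies of $D$ with common boundary, minus a neighbourhood of a standard pure braid generator or its inverse.

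There are finitely many types of lens. Triangulate each, extending the given triangulations of its two faces. Let $N$ bound the number of discs in each template, and the number of simplices in each of these finitely many triangulations.

The exterior $E$ of any knot in $\mathcal F$ then consists of at most $N$ tetrahedra and at most $N$ stacks of lenses. For a union of consecutive lenses, the part of its boundary not in $\partial E$ is a sphere $F$ with at most $2(k-1)$ holes. Therefore
$$\chi(F)>2-2k.\tag{1}$$

**Step 2: straightening.** Take $L$ large, and let $\beta$ and $M$ be given by Lemma 6. Let $E$ be the exterior of $K^+(\beta)$, decomposed as above. Choose a closed horoball neighbourhood $V$ of the cusp of $M$, disjoint from the product and from all the sets $\iota_i(U)$.

Pinching the trefoil summands gives a degree-one map $(E,\partial E)\to(M,V)$. Straighten it on every simplex. Horoballs are convex, so we obtain a degree-one map of pairs
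$$g:(E,\partial E)\to(M,V).$$
The image of each triangle has area at most $\pi$, and the image of each tetrahedron has volume less than 2.

**Step 3: test graphs.** Fix a piecewise smooth spine $\Gamma$ of $Q$ and a point $x\in\Gamma$. Fix a small ball $B$ about the origin with $Q+B\subset U$.

Give $\Omega=\{1,\dots,L\}\times B$ the product $\mu$ of counting measure and normalized Lebesgue measure, so that $\mu(\Omega)=L$. For $\omega=(i,a)$, call $i$ its *index*, and put
$$\Gamma_\omega=\iota_i(\Gamma+a),\qquad x_\omega=\iota_i(x+a).$$

For a surface $S\subset\mathbb R^3$, the vectors $a$ such that $\Gamma+a$ meets $S$ form a set of volume at most $\operatorname{area}(S)\operatorname{length}(\Gamma)$. Together with Lemma 6(1), this gives a constant $C$, independent of $L$, such that
$$\mu\{\omega:\Gamma_\omega\cap g(\Delta^2)\ne\emptyset\}\le C,\qquad
\mu\{\omega:x_\omega\in g(\Delta^3)\}\le C\tag{2}$$
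for every triangle $\Delta^2$ and tetrahedron $\Delta^3$ of $E$.

For a union $R$ of tetrahedra, let $w_R(\omega)$ be the local degree of $g|_R$ at $x_\omega$. It is defined whenever $x_\omega\notin g(\partial R)$, hence almost everywhere. It is additive in $R$, and $w_E=1$.

**Claim.** *Let $R$ be a union of consecutive lenses, with $F$ as in Step 1. Suppose $\omega,\omega',\omega''$ have strictly increasing indices, and their graphs miss $g(F)$. Then $w_R(\omega')$ equals $w_R(\omega)$ or $w_R(\omega'')$.*

To see this, move the three corresponding levels of the product by isotopies supported in the sets $\iota_i(U)$. First translate them, and then shrink them to thin neighbourhoods of the three graphs, so that they miss $g(F)$. The differences between successive values of $w_R$ are, up to sign, the intersection numbers in Lemma 5. If both were nonzero, that lemma would contradict (1). This proves the Claim.

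**Step 4: the contradiction.** Since $w_E=1$, the estimate (2) shows that some stack $R$ satisfies
$$\mu\{w_R\ne0\}\ge(L-NC)/N.$$
Let $R_t$ consist of its first $t$ lenses, and put $m(t)=\mu\{w_{R_t}\ne0\}$. Then $m(0)=0$ and $|m(t+1)-m(t)|\le NC$.

Put $A=4NC+3$. If $L$ is large enough, then $L>88A$, and there are $0=t_0<t_1<t_2<t_3$ with
$$4^jA\le m(t_j)\le(4^j+1)A\qquad(j=1,2,3).$$
Write $w_j=w_{R_{t_j}}$.

Discard every $\omega$ whose graph meets the image of one of the four discs at positions $t_0,\dots,t_3$ in the stack. By (2), this discards measure at most $4NC$. From the remaining points, choose $\omega_1,\dots,\omega_4$ in turn, with distinct indices, such that
$$w_j(\omega_j)\ne0\quad(j\le3),\qquad w_l(\omega_j)=0\quad(1\le l<j\le4).$$
These choices are possible. The discarded set and the previously used indices exclude measure at most $A$. The supports of $w_1,w_2,w_3$ have measures in $[4A,5A]$, $[16A,17A]$ and $[64A,65A]$ respectively.

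Order the four points by index. Two of $\omega_1,\omega_2,\omega_3$ lie on the same side of $\omega_4$. Call them $\omega_l$ and $\omega_j$, with $l<j$. The Claim applies to each of $w_l$, $w_j$ and $w_j-w_l$.

The function $w_l$ vanishes at $\omega_j$ and $\omega_4$ but not at $\omega_l$. By the Claim, $\omega_l$ is not between the other two. So $\omega_j$ lies between $\omega_l$ and $\omega_4$.

Both $w_j$ and $w_j-w_l$ vanish at $\omega_4$, and they take the same nonzero value at $\omega_j$. By the Claim, both take this value at $\omega_l$ as well. Subtracting gives $w_l(\omega_l)=0$, a contradiction. ∎

## 5. Proof of Theorem A

Part (3) is the inequality $b+1\le sb\le3b-1$ of [K] and [A+].

For (1), the torus knot $T(b,b+1)$ has bridge index $b$ and superbridge index $b+1$. Finiteness is Theorem B with $k=1$.

For (2), put $k=s-b$, and let $\mathcal F$ be the set defined in §4. By Proposition 3, every $K\in\mathcal F$ satisfies
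$$b(K)\ge b,\qquad sb(K)\le b+k.\tag{3}$$
By Theorem B, the members of $\mathcal F$ with $sb(K)-b(K)\le k-1$ form a $(k-1)$-bounded set. Adding finitely many knots to such a set leaves it $(k-1)$-bounded. Proposition 4 therefore shows that infinitely many $K\in\mathcal F$ satisfy $sb(K)-b(K)\ge k$. For these knots, both inequalities in (3) are equalities.

Finally, if $s\ge\max(5,2b)$, then $k\ge3$ and $r=0$, so every member of $\mathcal F$ is hyperbolic. ∎

The case $k=2$ also gives explicit examples for the Jeon–Jin conjecture. For each $n\ge4$, the connected sum of $T(2,6j+3)$ with $n-4$ right-handed trefoils has superbridge index $n$ for all sufficiently large $j$.
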